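\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\p}{\partial}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\title{$\epsilon$-Expansion of Multi-Fermion Operators\\ in the Gross-Neveu Model to Third Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the scaling dimensions of $(\bar\psi\psi)^p$ and $(\bar\psi\psi)^p\psi$ at the Gross-Neveu fixed point in $d=2+\epsilon$ through order $\epsilon^3$, for arbitrary $p$ and with the full dependence on the number of flavours. They are special cases of one formula, written in terms of quadratic Casimirs, for derivative-free primaries of any spin and flavour.
\end{abstract}

\section{Introduction}
Ghosh, Gupta, Jaswin and Nizami \cite{GGJN}, and independently Raju \cite{Raju}, used the multiplet recombination method of \cite{RT} to find the dimensions of $(\bar\psi\psi)^p$ and $(\bar\psi\psi)^p\psi$ to first order in $\epsilon$. The second order was left open in \cite{GGJN}. Higher orders are known for $\psi$, $\bar\psi\psi$ and $(\bar\psi\psi)^2$, which follow from the four-loop renormalisation of the action \cite{GLS,SSSU}. For higher powers, the only further results we know of are at large $N$. The even family is known to order $1/N^2$ \cite{MS}, and the first members of the odd family to order $1/N$ \cite{Arch}.

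Here we compute the $\epsilon^2$ and $\epsilon^3$ terms of both families at finite $N$. We show that through three loops the dimension of a derivative-free primary is a polynomial in four quantum numbers. Its coefficients are fixed by a two-loop integral at large $N$, by a current algebra computation at $N=2$, and by the known dimensions of the lowest operators. Sorting an anomalous dimension by the number of fields that interact is a standard device, used for example in \cite{DM,MS}. Large $N$ data were used to reconstruct Gross-Neveu RG functions in \cite{KSV}.

Section \ref{GN} sets up the model and the quantum numbers, and section \ref{limits} treats the two limits. Section \ref{main} combines them into the general formula (\ref{master}) and our main results, (\ref{even}) and (\ref{odd}). Non-singlet operators are considered in section \ref{other}. The current algebra computation is in the appendix. Apart from the overlap with the results just listed, the second and third order terms in sections \ref{main} and \ref{other} are, to our knowledge, new.

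\section{The Gross-Neveu model}\label{GN}
We write the model \cite{GN} with an auxiliary field,
\be
S=\int d^dx\Big[\bar\psi(\slashed\p+\sigma)\psi+\frac{\sigma^2}{2g}\Big],\qquad d=2+\epsilon .
\ee
Its $\tilde N$ two-component Dirac fields form $N=2\tilde N$ Majorana fields in the vector of $O(N)$. In minimal subtraction, with $u=g/2\pi$,
\be
\beta=\epsilon u-(N-2)\Big[u^2-u^3-\frac{N-7}{4}u^4+\dots\Big],\qquad
u_*=\lambda+\lambda^2+\dots,\qquad \lambda\equiv\frac{\epsilon}{N-2}.
\ee
Let $\Delta_n=n(1+\epsilon)/2+\gamma_n$ be the dimension of $(\bar\psi\psi)^p$ for $n=2p$, and of $(\bar\psi\psi)^p\psi$ for $n=2p+1$. We use the three-loop results \cite{three}, as collected in eqs.~(2.30)--(2.32) of \cite{FGKT}, together with $\Delta_3=\Delta_1+1$:
\begin{align}
\gamma_1&=\frac{N-1}{4}\lambda^2-\frac{(N-1)(N-6)}{8}\lambda^3, &
\gamma_2&=-(N-1)\Big(\lambda+\frac{\lambda^2}{2}-\frac N4\lambda^3\Big),\nn\\
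\gamma_3&=\gamma_1-\epsilon, &
\gamma_4&=-2\epsilon+(N-2)\Big(\lambda^2+\frac{N-3}{2}\lambda^3\Big).\label{known}
\end{align}
Fourth order terms are dropped throughout.

An operator is called evanescent if it vanishes in $d=2$. The fixed point has evanescent four-fermion couplings of order $\epsilon^3$, which affect the dimensions of non-evanescent operators at order $\epsilon^4$. This counting fails at $N=6$ \cite{SSSU}, so we take $N>2$ and $N\neq6$.

We consider the derivative-free operators
\be\label{ops}
O=(\bar\psi\psi)^p\,\Xi,\qquad n=2p+r,
\ee
where $\Xi$ is a polynomial of degree $r$ in the Majorana fields, traceless in flavour. Let $S_+$ be multiplication by $\bar\psi\psi$ and let $S_-$ be the conjugate second derivative, so that $[S_-,S_+]=N-n$ and $S_-\Xi=0$. Let $\gamma_i^\mu$ act on the $i$-th field of $O$. The operators $\frac12\sum_i\gamma_i^\mu$ extend the rotation algebra $so(d)$ to $so(d+1)$, and they annihilate every scalar bilinear. We choose $O$ to have definite quadratic Casimirs $C_d$ and $C_{d+1}$, normalised so that a vector has $C_d=d-1$. Then $O$ is an eigenvector of
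\begin{align}
X&=S_+S_-=p(N-p-r+1),\nn\\
Y&=\frac1d\sum_{i<j}\gamma_i^\mu\gamma_j^\mu=\frac2d\,(C_{d+1}-C_d)-\frac n2,\label{XYR}\\
R&=\sum_{i<j}\Big(1-\frac{\gamma_i^{\mu\nu}\gamma_j^{\mu\nu}}{d(d-1)}\Big)=\frac{n(n-2)}{2}+\frac{4C_d}{d(d-1)}.\nn
\end{align}
In particular, for any $d$,
\be\label{table}
\begin{array}{c|ccc}
 & X & Y & R\\ \hline
(\bar\psi\psi)^p & p(N-p+1) & -p & 2p(p-1)\\
(\bar\psi\psi)^p\psi & p(N-p) & -p & 2p^2\\
O(N)\text{ current} & 0 & \epsilon/d & 4/d
\end{array}
\ee

In $d=2$, call the two chiral components $\theta^i$ and $\bar\theta^i$, and set $\xi=\p/\p\theta$, $\bar\xi=\p/\p\bar\theta$. The $O(N)$ invariant operations are generated by
\be\label{gens}
a=\theta\cdot\xi,\quad b=\bar\theta\cdot\bar\xi,\quad S_+=\theta\cdot\bar\theta,\quad S_-=\bar\xi\cdot\xi,\quad s_+=\theta\cdot\bar\xi,\quad s_-=\bar\theta\cdot\xi .
\ee
Colons denote normal ordering, with $\xi,\bar\xi$ on the right. We have $n=a+b$, $Y=\no{s_+s_-}=s_+s_--a$ and $R=\no{a^2+b^2}$.

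The two-dimensional equation of motion turns a few of the operators (\ref{ops}) into descendants, namely those with $a=2$ and $s_-S_-O\ne0$, and their mirror images. All of them have $p=1$, and the simplest is $(\bar\psi\psi)\psi$. The remaining non-evanescent operators (\ref{ops}) are what we call derivative-free primaries.

\section{Anomalous dimensions at large $N$ and at $N=2$}\label{limits}

\subsection{Large $N$}
Take $p=0$, so that no fermion line can return to the operator, and keep $d$ arbitrary. At leading order the $\sigma$ propagator $D(k)$ is the inverse of the fermion bubble, which gives
\be
\int\frac{d^dk}{(2\pi)^d}D(k)\,F=\bar u\int |k|\,d|k|\,\langle F\rangle,\qquad
\bar u=\frac{\epsilon}{N}\,\frac{\Gamma(1+\epsilon)}{\Gamma(1-\frac\epsilon2)\Gamma(1+\frac\epsilon2)^3}=\frac\epsilon N\big(1+O(\epsilon^3)\big).
\ee
Brackets denote the angular average. We evaluate $O$ on constant external spinors, with $\sigma$ momenta between $m$ and $\Lambda$. The amplitude $\mathcal A$ then scales as $(m/\Lambda)^\gamma$.

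A single exchange between two fermion lines contributes $\bar uY\log(\Lambda/m)$ to $\log\mathcal A$. Self-energy and vertex corrections give only multiples of $n$ and $Y$. At order $1/N^2$ there remain the graphs with two exchanges. A line that absorbs momenta $k$ and $l$, in either order, carries the factor $-B$, where
\be
B=\frac{\slashed k+\slashed l}{(k+l)^2}\Big(\frac{\slashed k}{k^2}+\frac{\slashed l}{l^2}\Big)
=\frac{1}{|k||l|}\Big[\cos\vartheta+2\rho\sin^2\vartheta+\frac{k^2-l^2}{(k+l)^2}\,\hat k_\mu\hat l_\nu\gamma^{\mu\nu}\Big].
\ee
Here $\vartheta$ is the angle between $k$ and $l$, and $\rho=|k||l|/(k+l)^2$. Taking the logarithm subtracts the iterated single exchange, in which $B$ is replaced by $B^0=\slashed k\slashed l/k^2l^2$.

The graphs connecting three lines and two lines give, respectively,
\begin{align}
\frac12\sum_{i,j,i'}\int DD\,\frac{\slashed k_i}{k^2}(B-B^0)_j\frac{\slashed l_{i'}}{l^2}
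&=\bar u^2(n-2)Y\int\frac{d|k|}{|k|}\frac{d|l|}{|l|}\,\big\langle2\rho\cos\vartheta\sin^2\vartheta\big\rangle,\\
\frac12\sum_{i<j}\int DD\,(B_iB_j-B^0_iB^0_j)
&=\bar u^2R\int\frac{d|k|}{|k|}\frac{d|l|}{|l|}\,\big\langle2\rho\sin^2\vartheta\,(\cos\vartheta+\rho\sin^2\vartheta)\big\rangle .
\end{align}
In the first line the three labels are distinct, and $\gamma_i^\mu\gamma_j^{\mu\nu}\gamma_{i'}^\nu$ drops out because it is odd under $i\leftrightarrow i'$. In the second we used $(k^2-l^2)^2/(k+l)^4=1-4\rho(\cos\vartheta+\rho\sin^2\vartheta)$.

Since $\rho$ vanishes when $|k|\ll|l|$ or $|l|\ll|k|$, there are no subdivergences. The integrals are
\be
\int_0^\infty\frac{d|l|}{|l|}\,\rho=\frac{\vartheta}{\sin\vartheta},\qquad
\int_0^\infty\frac{d|l|}{|l|}\,\rho^2=\frac{\sin\vartheta-\vartheta\cos\vartheta}{2\sin^3\vartheta}.
\ee
With $\langle\sin^2\vartheta\rangle=(d-1)/d$ and $\langle\vartheta\sin\vartheta\cos\vartheta\rangle=-(d-1)/d^2$, we obtain
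\be\label{largeN}
\gamma=n\gamma_1-c_YY+\frac{2(d-1)}{d^2}\bar u^2(n-2)Y-\frac{(d-1)^2}{d^2}\bar u^2R+O(1/N^3),
\ee
where $c_Y=\bar u+O(1/N^2)$ does not depend on the operator.

As a test, set $d=3$, where $\bar u=8/\pi^2N$ and $\gamma_1=\frac{4}{3\pi^2N}+\frac{896}{27\pi^4N^2}$. Conservation of the current fixes $c_Y=6\gamma_1-\frac{16}9\bar u^2$. The non-singlet scalar bilinear then has $\gamma=\frac{32}{3\pi^2N}+\frac{4096}{27\pi^4N^2}$, which is the known value (table 2 of \cite{Arch}).

\subsection{$N=2$}
Letting $\epsilon\to0$ at fixed $\lambda$ gives the two-dimensional model with $N=2$, which is conformal for every coupling. To keep all the operators (\ref{ops}) non-zero we realise it as the $OSp(2+2q|2q)$ model with $q$ large. Index sums are then graded, and tensors obey the $O(N)$ rules with $\delta^{ii}=2$. Perturbation theory in this model is simple because the Killing form vanishes, a fact exploited in \cite{CMS}.\footnote{We do not use the all-order Casimir formula of \cite{CMS}. Our states are current algebra descendants, and the term $(n-2)(X+Y)$ in (\ref{E}) is not of that form. Its effect is tested independently in section \ref{results}.}

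The Hamiltonian on the unit circle is
\be\label{Ham}
\mathcal H=L_0+\bar L_0+h\sum_kJ^A_k\bar J^A_k ,
\ee
where $J,\bar J$ are the chiral $O(N)$ currents. A smooth cutoff on $k$ respects flavour, parity and the discrete chiral symmetry, but not boosts. It can therefore renormalise only the coupling, the vacuum energy and the speed of light $v$. Energies above the vacuum are $E=v\Delta$.

The appendix shows that a derivative-free primary has
\be\label{E}
E=\frac n2-h(X+Y)+h^2\Big[\frac12(n-2)(X+Y)-\frac R4\Big]+h^3W,
\ee
with
\be\label{Wno}
W=\no{\tfrac12(X+Y)^2+XY-\tfrac12n^2X+\tfrac14(n-2Y)(a^2+b^2)}.
\ee
For the descendant $(\bar\psi\psi)\psi$, the same formula holds with $W$ replaced by $W-X/2$.

The current has $\Delta=1$, so $v=1-h^2/2$. Hence $\gamma_1=h^2/4$, and comparison with (\ref{known}) at $N=2$ gives
\be\label{h}
h^2=\lambda^2+2\lambda^3 .
\ee

\section{Anomalous dimensions of $(\bar\psi\psi)^p$ and $(\bar\psi\psi)^p\psi$}\label{main}

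\subsection{The structure of the mixing matrix}\label{structure}
We renormalise the product of $n$ fields with all spinor and flavour indices left open. If a graph falls apart when the operator vertex is deleted, we take its counterterm to be the product of those of its pieces. The anomalous dimension matrix $H$ is then a sum over the graphs that stay connected. Each contributes gamma matrices and Kronecker deltas with a coefficient regular at $\epsilon=0$. At $\epsilon=0$, therefore, $H$ maps evanescent operators to evanescent operators, and on the others it reduces to the mixing matrix of the two-dimensional theory.

We work modulo total derivatives, which span an invariant subspace. We also eliminate $\slashed\p\psi$ by the equation of motion. This adds one $\sigma$ line, which we count as part of the graph. A graph with $L$ such lines is of order $u^L$.

Apart from closed loops, each of which gives a factor $N$, fermion lines are of three kinds. A T line runs from the operator to an external leg, an A line has both ends on the operator, and a C line joins two external legs.

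\paragraph{Graphs with $L\le2$.}
An A line is a flavour-singlet Majorana bilinear, so its $\gamma^\mu$ and $\gamma^{\mu\nu}$ parts vanish. It depends on at most two momenta, so no higher antisymmetric product occurs. It therefore acts as $S_-$ and has an odd number of vertices. Likewise a C line with no derivatives on its legs acts as $S_+$. The graphs that preserve the number of fields then give the following structures:
\be\label{list}
\begin{array}{c|ccccc}
\text{lines}&\text{T}&\text{AC}&\text{TT}&\text{ATC}&\text{TTT}\\ \hline
\text{structure}&n&X&Y,\ R,\ n(n-1)&(n-2)X&(n-2)Y
\end{array}
\ee

Graphs that raise the number of fields are superficially convergent. Those that lower it are AT, ATA, ACA and ATT. The first three give $\sum_i\slashed\p_iS_-$, $\sum_i\p_i^2S_-^2$ and $\bar\psi\slashed\p\psi\,S_-^2$. The equation of motion turns the first into $u(n-2)X$ and pushes the other two to $L=3$.

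In ATT, let $i$ be the middle line and $j$ the outer T line. If the external momentum is on $j$, integrate first over the momentum coming from A. Line $i$ is then an even gamma string that depends on one vector, hence a multiple of the identity, and the result is $\slashed\p_j$. If the momentum is on $i$, the only structure without $\slashed\p_i$ is $\gamma_j^\mu\p_{i\mu}$. But
\be\label{td}
\sum_{i\ne j}\gamma_j^\mu\p_{i\mu}\,S_-O=\p_\mu\Big(\sum_j\gamma_j^\mu\,S_-O\Big)-\sum_i\slashed\p_i\,S_-O ,
\ee
so this term reduces to an $N$-independent multiple of $u^3(n-2)X$.

It follows that through two loops every operator (\ref{ops}) is an eigenvector of $H$ in $d$ dimensions.

\paragraph{Graphs with $L=3$.}
A closed loop has an even number of vertices. With only three $\sigma$ lines it must be a $\sigma$ self-energy insertion in one of the graphs above, so it produces no new structure.

For the graphs without closed loops we may set $u_*^3=\lambda^3$ and $d=2$. Their derivative-free part is a normal ordered polynomial in the generators (\ref{gens}), with coefficients independent of $N$. Since it preserves $a$, $b$ and parity, it is a function of $n,X,Y,R$, which we call $\widetilde W$. The diagonal element of $H$ is thus
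\be\label{ansatz}
\gamma=n\gamma_1-c_XX-c_YY+(n-2)(e_XX+e_YY)-e_RR+e_0\,n(n-1)+\lambda^3\widetilde W .
\ee

Each closed loop costs a power of $u$, and $N\lambda=\epsilon+2\lambda$. The coefficients are therefore power series in $\lambda$ and $\epsilon$ with no other dependence on $N$. In particular each $e$ has the form
\be\label{eform}
e=\lambda^2\big(e^{(0)}+e^{(1)}\epsilon+e^{(2)}\lambda\big).
\ee

\paragraph{Off-diagonal elements.}
We have seen that $O$ mixes into other operators only at order $\epsilon^3$. An operator with $j\geq1$ derivatives mixes back at order $\epsilon^{j+1}$ or higher, because it must gain $2j$ fields in a graph containing a loop. A derivative-free operator mixes back at order $\epsilon^3$, and an evanescent operator pays one more power of $\epsilon$ in either case. So (\ref{ansatz}) is the eigenvalue through order $\epsilon^3$, unless $O$ is degenerate at order $\epsilon$ with an operator of the same quantum numbers that is
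\begin{enumerate}
\item[(i)] non-evanescent and contains derivatives, or
\item[(ii)] evanescent and contains exactly one derivative.
\end{enumerate}

Consider (i). The one-loop matrix in $d=2$ is $uJ_0^A\bar J_0^A$. If the operator has $n_L$ left-movers and $n_R$ right-movers, the order $\epsilon$ part of its dimension is
\be
\tfrac12\lambda\,\big[\,\mathcal C+(n_L(N-2)-\mathcal C_L)+(n_R(N-2)-\mathcal C_R)\big],
\ee
where $\mathcal C,\mathcal C_L,\mathcal C_R$ are the total, left and right $O(N)$ Casimirs. For $O$ the left bracket equals $a(a-2)$.

Suppose the left-movers carry a derivative, so that $1\le n_L\le a-2$, and let their Young diagram have $t\le n_L$ boxes. Then $\mathcal C_L-t(N-t)$ is non-negative and independent of $N$. The left bracket is thus $(n_L-t)(N-2)$ plus a constant no larger than $t(t-2)<a(a-2)$. The same holds on the right. Hence case (i) occurs for at most finitely many $N$, and never for $N=2$.

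Consider (ii). At $N=\infty$ the field $\sigma\sim\bar\psi\psi$ has dimension $1$ and each remaining fermion has dimension $(1+\epsilon)/2$. An operator degenerate with $O$ for generic $N$ must therefore be built from $\sigma$'s, $r$ fermions and one derivative. If $r\le2$ and the spin is $0$ or $\frac12$, no such operator is evanescent. This covers both main families, and also $(\bar\psi\psi)^p$ times a non-singlet scalar bilinear.

For these families the $\epsilon^3$ terms below hold for all $N$ apart from finitely many level crossings for each operator. For the other operators (\ref{ops}), the $\epsilon^3$ term assumes in addition that case (ii) does not occur. The $\epsilon^2$ terms need neither condition.

\subsection{Determining the coefficients}
At $N=2$ the quantities $n,X,Y,R$ are algebraically independent functions of $p$, $r$ and the two Casimirs. Comparing (\ref{ansatz}) with $E/v$ therefore determines the whole polynomial at $\epsilon=0$. We may take $\widetilde W=W$, and then at $\epsilon=0$
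\be\label{N2}
e_Y=\tfrac12h^2,\qquad e_R=\tfrac14h^2,\qquad e_0=0,\qquad e_X=e_Y,\qquad c_X=c_Y .
\ee
We keep the last two relations as checks. The terms $e^{(0)}+e^{(1)}\epsilon$ of (\ref{eform}) dominate at large $N$, so for $e_Y,e_R,e_0$ they can be read from (\ref{largeN}). The two limits agree on $e^{(0)}$. Using (\ref{h}),
\be
e_Y=\tfrac12\lambda^2+\lambda^3,\qquad e_R=\tfrac14\lambda^2(1+\epsilon+2\lambda)=\tfrac14(\lambda^2+N\lambda^3),\qquad e_0=0 .
\ee

The normal ordered form (\ref{Wno}) holds for every $N$, since its coefficients do not depend on $N$. We evaluate it with
\begin{gather}
\no{X^2}=X(X-N+n-2),\qquad \no{XY}=X(Y+1),\qquad \no{Y^2}=Y^2-(n-2)Y-ab,\nn\\
\no{n^2X}=(n-2)(n-3)X,\qquad \no{n(a^2+b^2)}=(n-2)R,\\
\no{Y(a^2+b^2)}=(R-2n+4)Y,\qquad 2ab=n(n-1)-R,\nn
\end{gather}
and find
\be\label{W}
W=\tfrac12X(X+4Y-N-n^2+6n-4)+\tfrac12Y(Y-R+n-2)+\tfrac14(n-1)(R-n).
\ee

The coefficients $c_X,c_Y,e_X$ now follow from $\gamma_2,\gamma_3,\gamma_4$. The case $n=3$ needs care. The operator $(\bar\psi\psi)\psi$ is itself a total derivative, and the left side of (\ref{td}) vanishes for it, so the reduction (\ref{td}) must be undone. This changes (\ref{ansatz}) by an $N$-independent multiple of $\lambda^3X$. By the statement below (\ref{Wno}), the multiple is $-\frac12$. With (\ref{table}) and (\ref{W}) we get
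\begin{align}
\gamma_2&=2\gamma_1-Nc_X+c_Y,\nn\\
\gamma_3&=3\gamma_1-(N-1)(c_X-e_X)+c_Y-e_Y-2e_R-\tfrac12(N-2)\lambda^3,\label{eqs}\\
\gamma_4&=4\gamma_1-2(N-1)(c_X-2e_X)+2c_Y-4e_Y-4e_R+(N-2)(N-5)\lambda^3.\nn
\end{align}
Inserting (\ref{known}), the combination $\gamma_4-2\gamma_3$ gives
\be\label{div}
2(N-1)e_X=(N-1)\lambda^2+\tfrac12\big[4-(N-2)(N-5)\big]\lambda^3 .
\ee
The bracket equals $(N-1)(6-N)$. Solving the first two equations as well,
\be
e_X=\frac12\lambda^2+\frac{6-N}{4}\lambda^3,\qquad c_X=c_Y=\lambda+\lambda^2-\frac{N-3}{2}\lambda^3 .
\ee

\subsection{The dimensions to third order}\label{results}
Collecting terms, and subject to the conditions of section \ref{structure}, a derivative-free primary has dimension
\be\label{master}
\boxed{
\begin{aligned}
\Delta={}&n\Delta_1-\Big(\lambda+\lambda^2-\frac{N-3}{2}\lambda^3\Big)(X+Y)+\Big(\frac{\lambda^2}{2}+\lambda^3\Big)(n-2)(X+Y)\\
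&-\frac{\lambda^2+N\lambda^3}{4}\,R+\lambda^3\Big(W-\frac{N-2}{4}(n-2)X\Big).
\end{aligned}}
\ee
Here $\lambda=\epsilon/(N-2)$, $W$ is given by (\ref{W}), and $X,Y,R$ take their $d$-dimensional values (\ref{XYR}).

For the two families in (\ref{table}),
\begin{align}
W_{2p}&=\tfrac12p(p-1)(N-p)(N-5p+5),\nn\\
W_{2p+1}&=\tfrac12p\big[p+(p-1)(N-p-1)(N-5p)\big].
\end{align}
This gives our main results. For $1\le p\le N$,
\be\label{even}
\boxed{
\begin{aligned}
\Delta_{(\bar\psi\psi)^p}={}&p+\frac{p(p-2)}{N-2}\,\epsilon+\frac{p(2p-3)(N-p)}{2(N-2)^2}\,\epsilon^2\\
&+\frac{p\big[N^2-(10p^2-26p+17)N+2(p-1)(5p^2-11p+5)\big]}{4(N-2)^3}\,\epsilon^3,
\end{aligned}}
\ee
and for $2\le p\le N-1$,
\be\label{odd}
\boxed{
\begin{aligned}
\Delta_{(\bar\psi\psi)^p\psi}={}&\Delta_1+p+\frac{p(p-1)}{N-2}\,\epsilon+\frac{p(p-1)(N-p-1)}{(N-2)^2}\,\epsilon^2\\
&-\frac{p\big[(10p^2-17p+5)N-10p^3+12p^2+4p-4\big]}{4(N-2)^3}\,\epsilon^3 .
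\end{aligned}}
\ee
For larger $p$ the operators are evanescent. The order $\epsilon$ terms are those of \cite{GGJN,Raju}. Through order $\epsilon^2$, (\ref{odd}) also covers the descendant $p=1$. At order $\epsilon^3$ it does not, for the reason given above (\ref{eqs}).

The result passes three checks that were not imposed.
\begin{enumerate}
\item The coefficient $e_X$ must be polynomial in $N$, and the right side of (\ref{div}) is indeed divisible by $N-1$. The last two relations in (\ref{N2}) also hold.
\item Substituting the last row of (\ref{table}) into (\ref{master}) gives $\Delta=d-1$ through order $\epsilon^3$ for every $N$, as current conservation requires.
\item At order $1/N^2$ the dimension of $\sigma^p$ is cubic in $p$. By eqs.~(27) and (28) of \cite{MS}, the coefficient of $\binom p3/N^2$ is
\be
\frac{6\mu^2\eta_1^2}{\mu-1}\Big[-\frac{(3\mu-2)(2\mu-1)}{\mu-1}+(3\mu-1)\big(\psi'(\mu)-\psi'(1)\big)\Big]=-6\epsilon^2-15\epsilon^3+\dots,
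\ee
where $\mu=d/2$, $\eta_1=\frac12\epsilon^2-\frac14\epsilon^3+\dots$, and $\psi'$ is the trigamma function. The coefficient of $p^3/N^2$ in (\ref{even}) is $-\epsilon^2-\frac52\epsilon^3$, in agreement.
\end{enumerate}

\section{Other scalar primaries}\label{other}
Let $\Xi$ be a flavour-traceless product of $k$ scalar bilinears, and let $j=p+k$ be the total number of bilinears. Then $Y$ and $R$ are the same as for $(\bar\psi\psi)^j$, while $X$ is smaller by $\kappa=k(N-k+1)$. Equation (\ref{master}) gives
\be
\Delta_{j,k}=\Delta_{(\bar\psi\psi)^j}+\kappa\Big\{\lambda-(j-2)\lambda^2+\tfrac12\big[\kappa-(j+1)N+6j^2-16j+13\big]\lambda^3\Big\}.
\ee
The case $j=k=1$ contains the $U(\tilde N)$ adjoint bilinear, whose first order anomalous dimension was found in \cite{GGJN}. We get
\be
\gamma_{\rm adj}=\frac{\epsilon}{N-2}+\frac{N+1}{2(N-2)^2}\,\epsilon^2-\frac{N(N-5)}{4(N-2)^3}\,\epsilon^3 .
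\ee

Through order $\epsilon^2$, (\ref{master}) applies to evanescent eigenvectors of $X,Y,R$ as well, because the two-loop analysis was carried out in $d$ dimensions. For example, the bilinears with three and four antisymmetrised gamma matrices combine into a four-form of $so(d+1)$. Its square contains two Lorentz scalars, which have $Y=-2$ and $Y=4$ at $\epsilon=0$. Taking $X=0$, we find $\Delta-d=N\lambda$ and $(N-6)\lambda$ at first order. These are the two evanescent exponents in eq.~(33) of \cite{SSSU}.

\section{Discussion}
We have extended the anomalous dimensions of $(\bar\psi\psi)^p$, $(\bar\psi\psi)^p\psi$ and the adjoint bilinear from first to third order in $\epsilon$. Two facts made a direct three-loop computation unnecessary. The two-loop mixing matrix is built from commuting Casimirs, and the three-loop graphs without closed fermion loops can be evaluated in the conformal theory at $N=2$.

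The third order terms are not claimed at $N=6$ or at the level crossings described in section \ref{structure}. For general spin and flavour it remains to exclude the degeneracy (ii). At order $\epsilon^4$ the evanescent couplings contribute, mixing with operators that contain derivatives may do so too, and the two limits of section \ref{limits} no longer fix all the coefficients. It would be interesting to see whether the $so(d+1)$ structure keeps that order manageable.

\appendix
\section{Computation of $E$ and $W$}
The left-moving currents are $J^{ij}=i\chi^i\chi^j$, labelled by $A=(i<j)$. They obey
\be
[J^A_k,J^B_l]=J^{[A,B]}_{k+l}+k\,\delta^{AB}\delta_{k+l,0},\qquad J^{[A,B]}\equiv if^{ABC}J^C .
\ee
Both $f^{ABC}f^{ABD}$ and $f^{ADE}f^{BEF}f^{CFD}$ are proportional to $N-2$. We drop all terms that contain them, and also the vacuum energy. We write $V_k=J^A_k\bar J^A_k$, which lowers the free energy level by $2k$.

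Derivative-free states are generated by $\theta=\chi_{-1/2}$ and $\bar\theta$. They are killed by $J_k$ for $k\geq2$. Between such states $J_k=iM_k$, with the antisymmetric matrices
\be
M_{-1}=\theta\theta^T,\qquad M_0=\no{\theta\xi^T+\xi\theta^T},\qquad M_1=\xi\xi^T .
\ee
In addition $J_{-1}$ contains $i(\phi\xi^T+\xi\phi^T)$, with $\phi=\chi_{-3/2}$, which creates a derivative. On our states $L_{-1}=\phi\cdot\xi$.

Contraction with $f$ is the matrix commutator, and contraction with $\delta^{AB}$ is $(M,M')=-\frac12{\rm tr}\,MM'$. Under the normal ordering sign,
\be\label{MM}
\begin{gathered}
{}[M_{-1},M_1]=aM_0,\qquad [M_0,M_{\pm1}]=\pm2aM_{\pm1},\\
(M_0,\bar M_0)=X+Y,\qquad (M_{\mp1},\bar M_{\mp1})=-\tfrac12S_\pm^2 .
\end{gathered}
\ee
The first order energy is $V_0=-(X+Y)$.

\subsection{Second order}
The effective Hamiltonian is $\mathcal H_2=\sum_{k>0}[V_{-k},V_k]/2k$. On a derivative-free state only $k=1$ contributes:
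\be
\mathcal H_2=-\tfrac12\big(if^{ABC}J^B_{-1}J^A_1\bar J_0^C+J^A_{-1}J^A_1\big)+\text{mirror},
\ee
where the mirror term has left and right exchanged. On such a state
\be\label{Q}
J^A_{-1}J^A_1=\tfrac12a(a-1),\qquad if^{ABC}J^B_{-1}J^A_1=(a-1)J^C_0+2L_{-1}J_1^C .
\ee
Using $J^C_1\bar J^C_0=s_-S_-$, we find
\be
\mathcal H_2=\tfrac12(n-2)(X+Y)-\tfrac14R-\big(L_{-1}s_-S_-+\text{mirror}\big).
\ee
The diagonal part is the $h^2$ term of (\ref{E}).

The last term mixes $O$ with a descendant, and this contributes at third order. For $a\geq3$, the product of the two off-diagonal elements is
\be
h^4S_+s_+L_1L_{-1}s_-S_-=h^4(a-2)X(Y+a).
\ee
Since $V_0=\frac12[\mathcal C+a(a-2)+b(b-2)]$, the first order splitting is $2h(a-2)$. The energy shift is therefore
\be\label{mix}
\tfrac12h^3X(Y+a)+\text{mirror}=h^3\,\no{X(Y+\tfrac12n)}.
\ee
For $a\le2$ there is no left mixing, and $X(Y+a)$ vanishes too unless $O$ is one of the descendants set aside in section \ref{GN}. For $(\bar\psi\psi)\psi$ the expression (\ref{mix}) equals $\frac12h^3X$, and it must be omitted.

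\subsection{Third order}
The diagonal element is
\be
\mathcal H_3=\sum_{k}\frac{V_k[V_0,V_{-k}]}{4k^2}+\sum_{k\ne l}\frac{V_kV_{l-k}V_{-l}}{4kl},\qquad k,l\in\{-1,1,2,\dots\}.
\ee
Between derivative-free states, define $K(A,B)=J^A_{-1}J^B_1$ and $G_k(A,C)=J_k^AJ^C_{-k}$. Then $G_{-1}=K$, and for $k\ge1$
\be
G_k(A,C)=J_0^{[A,C]}+k\,\delta^{AC}+\delta_{k1}K(C,A).
\ee

In the first sum, $V_k[V_0,V_{-k}]=G_k(A,C)J_0^B\,\bar G_k(A,[B,C])+\text{mirror}$. All terms without $K$ or $\bar K$ vanish at $N=2$. This leaves one term from $k=-1$ and five from $k=1$.

In the second sum, the terms with $l<k$ are conjugate to those with $l>k$. For $k=-1$ the left-moving factor is $K(A,[B,C])$, and its product with the right-moving factor vanishes. For $l>k\ge1$ the left-moving factor is $G_k(A,[B,C])+\delta_{l,k+1}K([A,C],B)$. Only the $K\bar K$ cross terms at $(k,l)=(1,2)$ survive.

Thus $4\mathcal H_3$ is the sum of the following seven terms and their mirror images. All right hand sides below are normal ordered.
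\begin{align}
K(A,C)J_0^B\,\bar K(A,[B,C])&=-\tfrac12aX^2,\nn\\
K(C,A)J_0^B\,\bar K([B,C],A)&=\tfrac12aX^2-\big([M_{-1},\bar M_{-1}],[M_1,\bar M_1]\big),\nn\\
K(C,A)J_0^B\,\bar J_0^{[A,[B,C]]}&=-\big([M_0,M_{-1}],[\bar M_0,M_1]\big)=-2a^2(X+Y),\nn\\
if^{BCA}K(C,A)J_0^B&=a^3,\label{seven}\\
J_0^{[A,C]}J_0^B\,\bar K([B,C],A)&=\big([M_0,\bar M_1],[M_0,\bar M_{-1}]\big)-\theta^T[T_C,\bar M_1][T_C,\bar M_{-1}]\xi,\nn\\
J_0^B\,\bar K([B,A],A)&=-b(X+Y),\nn\\
K([B,C],A)\,\bar K([A,C],B)&=\big([M_{-1},\bar M_1],[M_1,\bar M_{-1}]\big).\nn
\end{align}
We have used (\ref{MM}), (\ref{Q}) and $J_0^BJ_0^B=a(2-a)$. The second terms in lines two and five come from normal ordering $J_1J_0$ and $J_0J_0$. The $T_C$ are the vector generators, with $J_0^C=\theta^TT_C\xi$.

The identity $T_CMT_C={\rm tr}M-M^T$ gives, at $N=2$,
\be
[T_C,\bar M_1][T_C,\bar M_{-1}]=\bar M_1\bar M_{-1}+\bar M_{-1}\bar M_1-{\rm tr}\,\bar M_1\bar M_{-1}.
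\ee
Every remaining trace is a product of the bilinears (\ref{gens}):
\begin{align}
\big([M_{-1},\bar M_{-1}],[M_1,\bar M_1]\big)&=X(Y+ab),\nn\\
\big([M_{-1},\bar M_1],[M_1,\bar M_{-1}]\big)&=Y(X-ab),\nn\\
\big([M_0,\bar M_1],[M_0,\bar M_{-1}]\big)&=(X+Y)^2+ab(Y-X),\\
\theta^T[T_C,\bar M_1][T_C,\bar M_{-1}]\xi&=b(X-Y)-ab^2 .\nn
\end{align}
Adding the terms (\ref{seven}) and their mirror images,
\be
\mathcal H_3=\no{\tfrac12(X+Y)^2-\tfrac12n^2X-\tfrac12nX+\tfrac14(n-2Y)(a^2+b^2)}.
\ee
Together with (\ref{mix}) this is (\ref{Wno}).

As a check, take a state with $a=0$ and $b$ right-movers. Its derivative is the state with $a=2$, $X=2-b$ and $Y=b-2$, so the two energies must differ by $v$. They do. In particular, once the left mixing term is omitted, both third order terms equal $\frac14b(b-1)(b-2)$.

\end{document}
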